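\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
\def\cV{\mathcal{V}}
\def\cM{\mathcal{M}}
\def\bD{\mathbf{D}}
\def\ha{{\hat\alpha}}
\def\Dh{D_t^{1/2}}
\def\ep{\varepsilon}

\begin{document}
\title[Conormal problem in rough domains]{The conormal problem for higher-order parabolic systems in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K52, 35R05, 35B45}
\keywords{higher-order systems, Reifenberg flat domains, $L_p$ estimates, Schauder estimates}

\begin{abstract}
We prove $L_p$ solvability of the conormal problem for divergence form parabolic systems of order $2m$ in Reifenberg flat domains. The leading coefficients may be merely measurable in time and in one spatial direction simultaneously, provided that the diagonal coefficient in that direction admits $L_p$ estimates in one space dimension. We show that this proviso is necessary. For an explicit class of coefficients we obtain weighted mixed-norm estimates, including the half derivative in time. We also prove $C^{m,\mu}$ Schauder estimates in $C^{1,\mu}$ domains for every $m$.
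\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
We study the $L_p$ and Schauder theory of higher-order parabolic systems under the conormal derivative boundary condition, when both the coefficients and the boundary are rough.

Let $\Omega\subset\bR^d$ be a domain and $\Omega_T=(-\infty,T)\times\Omega$. For $\bR^n$-valued functions $u$ and $f_\alpha$, consider
\begin{equation}\label{system}
u_t+(-1)^m\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u)+\lambda u=\bD f:=\sum_{|\alpha|\le m}D^\alpha f_\alpha\quad\text{in }\Omega_T.
\end{equation}
The conormal condition means that, for all $\phi\in C_0^\infty((-\infty,T)\times\bR^d)$,
\begin{multline}\label{weak}
\int_{\Omega_T}\Big(-u\cdot\phi_t+\sum(-1)^{m+|\alpha|}A^{\alpha\beta}D^\beta u\cdot D^\alpha\phi+\lambda u\cdot\phi\Big)\\
=\langle\bD f,\phi\rangle:=\sum(-1)^{|\alpha|}\int_{\Omega_T}f_\alpha\cdot D^\alpha\phi .
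\end{multline}
Dong and Zhang \cite{DZ} proved unique solvability and the estimate
\begin{equation}\label{est}
\sum_{k=0}^m\lambda^{1-\frac k{2m}}\|D^ku\|_{L_p(\Omega_T)}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p(\Omega_T)}
\end{equation}
for large $\lambda$. Their leading coefficients are strongly elliptic and belong to Krylov's class \cite{Kr07}: measurable in $t$, with small mean oscillation in $x$. Their boundary is of class $C^{m-1,1}$, so that it can be flattened.

A Reifenberg flat boundary need not be a graph. In such domains the conormal problem was solved by Byun and Wang \cite{BW} for $m=1$ and coefficients with small mean oscillation in all variables, and by Dong and Kim \cite{DK12} for elliptic systems of any order. The strongest parabolic result known to us is due to Dong, Jung, and Kim \cite{DJK}. It covers $m=1$ and Krylov's class, with weighted mixed norms and half derivatives in time. As for the coefficients, when $m\ge2$ the results for the whole space and the Dirichlet problem allow measurability either in $t$ \cite{DKa} or in one spatial direction \cite{DKb,DK18}. Measurability in both $t$ and $x_d$ was treated for $m=1$ in \cite{DKc}, with the coefficient of $D_d^2$ depending on only one of these variables. Some restriction of this kind is unavoidable. Following Krylov \cite{Kr16}, Dong and Li \cite{DL} showed that for each $p\ne2$ the $L_p$ estimate fails for some equation $u_t-(a(t,x)u_x)_x=f_x$.

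We prove \eqref{est} and unique solvability for every $m$ in Reifenberg flat domains, under G{\aa}rding's inequality. On each small cylinder, the leading coefficients need only be close in the mean to measurable functions of $(t,x_d)$. The direction $x_d$ may vary with the cylinder, and at the boundary it is normal to the approximating plane. The only further condition is that the $L_p$ estimate hold for the \emph{one-dimensional} operator $\partial_t+(-1)^mD_d^m(aD_d^m)$ contained in the approximating system. For coefficients depending only on $(t,x_d)$ this condition is also necessary. It holds for all $p$ if $a=a(t)$, if $a=a(x_d)$, or if $a$ is a product of two commuting matrices of these types. In these cases we also get weighted mixed-norm estimates, which contain the main theorems of \cite{DJK}. To our knowledge the results are new already for $m=1$, and for $m\ge2$ even when $\Omega=\bR^d$.

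The proof uses the level set method of Caffarelli and Peral \cite{CP}. As in \cite{DK12}, we compare a solution with one in an inscribed half space by reflecting test functions. This leaves an error involving $u_t$ on a thin set, and the idea of controlling it through $\Dh u$ is taken from \cite{DJK}. There are two new ingredients. The first is an embedding (Lemma \ref{half}) which bounds $\Dh u$ up to a rough boundary and uses no boundary condition. The second is the reduction to one dimension (Proposition \ref{reduction}). It replaces the reflection of the equation, which is unavailable for $m\ge2$, and the anisotropic scaling used in \cite{DZ} to isolate $D_d^mu$. A one-dimensional estimate also plays a role in \cite{DKb}, for coefficients independent of $t$.

Our second subject is the Schauder estimate. In \cite{DZ}, $D^mu$ is shown to be $\mu$-H\"older continuous when $\partial\Omega\in C^{m,\mu}$. We show that $C^{1,\mu}$ suffices for every $m$, and we identify exactly the time regularity required of the data. Such domains were treated by Lieberman \cite{L87} for second-order equations and by Miyazaki \cite{Mi} for the higher-order elliptic Dirichlet problem.

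Section 2 contains the notation and the main results, and Section 3 collects auxiliary estimates. Section 4 treats coefficients depending only on $(t,x_d)$, and Section 5 treats the rough boundary. The $L_p$ theorems are proved in Section 6 and the Schauder estimate in Section 7.

\section{Main results}
We write $X=(t,x)$, $x=(x',x_d)$, $\ha=(0,\dots,0,m)$, $\ell(x)=\operatorname{dist}(x,\bR^d\setminus\Omega)$, and
\[
Q_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x),\qquad kQ_r(X)=Q_{kr}(X).
\]
These cylinders are the balls of the metric $\max\{|t|^{1/2m},|x|\}$. Functions on $\Omega_\infty$ and their derivatives are extended by zero, and we set
\begin{gather*}
(g)_{s,Q}=\Big(\frac1{|Q|}\int_Q|g|^s\Big)^{1/s},\\
U_\lambda[u]=\sum_{k=0}^m\lambda^{\frac12-\frac k{2m}}|D^ku|,\qquad
|f|_\lambda=\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}-\frac12}|f_\alpha| .
\end{gather*}
The subscript is dropped when $\lambda=1$. The H\"older seminorms in $x$ and in $t$ are $[g]^*_\mu$ and $\langle g\rangle_\mu$, and $\|g\|_\mu^*=\|g\|_{L_\infty}+[g]_\mu^*$. The operator $\Dh$ has symbol $|\tau|^{1/2}$. A term $\Dh h$ on the right of \eqref{system} adds $\int h\cdot\Dh\phi$ to the right of \eqref{weak}.

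We regard the leading coefficients as a bilinear form,
\[
AD^mu\cdot D^m\phi=\sum_{|\alpha|=|\beta|=m}A^{\alpha\beta}D^\beta u\cdot D^\alpha\phi ,
\]
which can be written in any Cartesian coordinates. Tensors and forms carry their rotation invariant norms. Throughout, $A$ and the lower-order coefficients are measurable and bounded by $K$. We assume that, for some $\delta,R_0>0$, almost every $t$, and all $\phi\in W_2^m(\Omega)$,
\begin{equation}\label{garding}
\int_\Omega AD^m\phi\cdot D^m\phi\,dx\ge\delta\|D^m\phi\|_{L_2(\Omega)}^2-KR_0^{-2m}\|\phi\|_{L_2(\Omega)}^2 .
\end{equation}
This is weaker than the strong ellipticity assumed in \cite{DZ,DJK}.

A \emph{model} is a pair $(H,\bar A)$ such that, in some Cartesian coordinates $y$,
\[
H=\bR^{d-1}\times J,\quad J=\bR\text{ or }(0,\infty),\qquad \bar A=\bar A(t,y_d),\quad|\bar A|\le K,
\]
and $\bar A$ satisfies \eqref{garding} in $H$ without the last term. Its \emph{normal part} is $(J,a)$, where $a=\bar A^{\ha\ha}$. Testing with $\chi(\ep y')\psi(y_d)$ and letting $\ep\to0$ shows that $(J,a)$ is a one-dimensional model. Concentrating $\psi$ at a Lebesgue point gives $a\xi\cdot\xi\ge\delta|\xi|^2$ a.e.

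A model is \emph{$(p,M)$-regular} if, for all $\lambda>0$ and $f\in L_2\cap L_p$, the $L_2$ solution of its conormal problem in $\bR\times H$ (see Lemma \ref{L2}) satisfies
\[
\|U_\lambda[u]\|_{L_p}\le M\||f|_\lambda\|_{L_p}.
\]
It is \emph{$p$-regular} if this holds for some $M$. We use two classes of models:
\begin{itemize}
\item $\bM_p(M)$ consists of those whose normal part is $(p,M)$-regular;
\item $\bM_*$ consists of those with $a(t,y_d)=b(t)c(y_d)=c(y_d)b(t)$, where $b,c$ are measurable matrices bounded by $K$.
\end{itemize}
In both classes no regularity is required of the other entries of $\bar A$.

\begin{assumption}[$\rho,\bM$]\label{assum}
Here $0<\rho\le1/100$. For all $t\in\bR$ and $r\in(0,R_0]$ the following hold.

(i) If $B_r(x)\subset\Omega$, there is $(H,\bar A)\in\bM$ with $B_r(x)\subset H$ and
\begin{equation}\label{osc}
\big((A-\bar A)1_H\big)_{1,Q_r(X)}\le\rho .
\end{equation}

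(ii) If $x\in\partial\Omega$, there is $(H,\bar A)\in\bM$ with $H=\{y_d>0\}$ such that \eqref{osc} holds and
\[
H\cap B_r(x)\subset\Omega\cap B_r(x)\subset\{y_d>-\rho r\}.
\]
\end{assumption}

All constants may depend on $d,m,n,\delta,K$, and we do not list these parameters. Our first result is the $L_p$ estimate.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $M\ge1$, and $T\in(-\infty,\infty]$. There are positive constants $\rho(p,M)$, $N(p,M)$, and $\lambda_0(p,M,R_0)$ such that the following holds under Assumption \ref{assum} $(\rho,\bM_p(M))$. For $\lambda\ge\lambda_0$ and $f_\alpha\in L_p(\Omega_T)$, the conormal problem \eqref{system} has a unique solution with $U[u]\in L_p(\Omega_T)$, and this solution satisfies \eqref{est}.
\end{theorem}

By the equation, the solution belongs to the space $\mathcal H_p^m(\Omega_T)$ of \cite{DZ}. The next theorem shows that the condition on the normal part is sharp, and verifies it for $\bM_*$.

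\begin{theorem}\label{iff}
Let $p\in(1,\infty)$.

(i) A model is $p$-regular if and only if its normal part is $p$-regular.

(ii) There is $M=M(p)$ such that $\bM_*\subset\bM_p(M)$.
\end{theorem}

For Muckenhoupt weights $w_1\in A_p(\bR^d)$ and $w_2\in A_q(\bR)$, let
\[
\|g\|_E=\Big(\int_{-\infty}^T\Big(\int_\Omega|g|^pw_1\,dx\Big)^{q/p}w_2\,dt\Big)^{1/q}.
\]

\begin{theorem}\label{weighted}
Let $p,q\in(1,\infty)$, $[w_1]_{A_p}+[w_2]_{A_q}\le K_0$, and $T\in(-\infty,\infty]$. There are $\rho,N$ depending on $p,q,K_0$, and $\lambda_0$ depending also on $R_0$, such that under Assumption \ref{assum} $(\rho,\bM_*)$ the conclusion of Theorem \ref{main} holds with $E$ in place of $L_p(\Omega_T)$. If $T=\infty$, one may add $\Dh h$, $h\in E$, to the right-hand side, and then
\begin{equation}\label{estE}
\|\Dh u\|_E+\|U_\lambda[u]\|_E\le N\|h\|_E+N\||f|_\lambda\|_E .
\end{equation}
\end{theorem}

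For strongly elliptic coefficients with small mean oscillation in $x$, the spatial averages $\bar A(t)$ give models in $\bM_*$. Thus we recover \cite[Theorem 2.2]{DZ} (where for $m=1$ the Lipschitz constant must be small) and, for $m=1$, the main theorems of \cite{DJK}.

Our last result is the Schauder estimate. Let $\nu$ be the inner unit normal and put $f_\nu=\sum_{|\alpha|=m}\nu^\alpha f_\alpha$ on the lateral boundary. The zero initial condition means that \eqref{weak} holds with $u$ and $f$ extended by zero for $t\le0$.

\begin{theorem}\label{schauder}
Let $\mu\in(0,1)$, $T\in(0,\infty)$, and let $\Omega$ be a bounded $C^{1,\mu}$ domain. Suppose that $A^{\alpha\beta}\in C^{\frac\mu{2m},\mu}((0,T)\times\Omega)$ whenever $|\alpha|=m$, and that
\[
G_0=\sum_{|\alpha|=m}\|f_\alpha\|^*_\mu+\sum_{|\alpha|<m}\|f_\alpha\|_{L_\infty}+\langle f_\nu\rangle_{\frac\mu{2m},(-\infty,T)\times\partial\Omega}<\infty .
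\]
Then the conormal problem \eqref{system} with $\lambda=0$ and zero initial condition has a unique solution with $U[u]\in L_2$. On $(0,T)\times\Omega$ it satisfies
\[
[D^mu]_\mu^*+\sum_{k=0}^m\Big(\|D^ku\|_{L_\infty}+\langle D^ku\rangle_{\frac{m-k+\mu}{2m}}\Big)\le NG_0,
\]
where $N$ depends on $\mu,T,\Omega,R_0$, and the H\"older norms of the coefficients.
\end{theorem}

\begin{remark}
The condition on $f_\nu$ is necessary. Indeed, if $u$ has the stated regularity, test \eqref{weak} with $\ep^{m-d}\eta(t)\psi((x-x_0)/\ep)$, where $x_0\in\partial\Omega$, and let $\ep\to0$. This gives $f_\nu=(-1)^m\sum_{|\alpha|=m,\,|\beta|\le m}\nu^\alpha A^{\alpha\beta}D^\beta u$ for a.e. $t$. The condition includes the compatibility condition $f_\nu(0,\cdot)=0$, which is therefore needed in \cite[Theorem 2.4]{DZ} as well.
\end{remark}

\section{Some auxiliary estimates}
In Sections 3--5 there are no lower-order coefficients, and $\cP_\lambda u$ denotes the left-hand side of \eqref{system}. We call $(\Omega,A)$ \emph{normalized} if \eqref{garding} holds with $R_0\ge R_*:=\max\{5,(2K)^{1/2m}\}$ and if, for $x\in\partial\Omega$ and $r\le R_0$, there are coordinates centered at $x$ in which
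\begin{equation}\label{flat}
\{y_d>r/100\}\cap B_r\subset\Omega\cap B_r\subset\{y_d>-r/100\}.
\end{equation}
Passing to $(r^{-1}\Omega,A(r^{2m}t,rx))$ replaces $R_0$ by $R_0/r$ and $\lambda$ by $r^{2m}\lambda$, and it preserves both classes of models. For $r\le1$ we call this a \emph{magnification}. Models are normalized, and \emph{all pairs in Sections 3--5 are assumed to be normalized}.

\begin{lemma}\label{geom}
Let $0<r\le1$.

(i) For $x\in\overline\Omega$ there is $z=z(x,r)$ with $|z-x|\le r$ and $\ell(z)\ge r/2$. We take $z=x$ if $\ell(x)\ge r/2$.

(ii) If $\ell(z),\ell(z')\ge r/4$ and $|z-z'|\le4r$, then $\ell\ge r/8$ on the segment $[z,z']$.
\end{lemma}
\begin{proof}
(i) If $\ell(x)<r/2$, use \eqref{flat} with radius $3r$ at a nearest boundary point and take $z=x+re_d$.

(ii) Otherwise some boundary point is at distance less than $r/8$ from the segment. Use \eqref{flat} at that point with radius $5r$. Both $z$ and $z'$ have height at least $r/4-r/20>r/8$. Hence so does the whole segment, a contradiction.
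\end{proof}

Given $x_0\in\overline\Omega$, $r\le1$, and $x\in\Omega\cap B_r(x_0)$, we define a \emph{chain} by
\[
r_j=2^{-j}r,\quad z_0=z(x_0,r),\quad z_j=z(x,r_j)\ (j\ge1),\quad B^j=B_{r_j/32}(z_j).
\]
Let $S_j$ and $S_j^*$ be the neighborhoods of $[z_j,z_{j+1}]$ of radii $r_j/32$ and $r_j/16$. They are convex, $z_j=x$ for large $j$, and
\begin{equation}\label{chain}
B^j\cup B^{j+1}\subset S_j\subset S_j^*\subset B_{3r_j}(x)\cap B_{2r}(x_0),\qquad\ell\ge r_j/16\ \text{ on }S_j^*.
\end{equation}
Joining two chains shows that $\Omega$ is locally uniform. By Jones's extension theorem \cite{Jo}, restrictions of $C_0^\infty(\bR^d)$ functions are dense in $W_p^m(\Omega)$ for $p<\infty$.

For a ball $B$ of radius $r$, let
\[
P_B\phi(x)=\int\sum_{|\alpha|<m}\frac{(x-y)^\alpha}{\alpha!}D^\alpha\phi(y)\,\omega_B(y)\,dy
\]
be the averaged Taylor polynomial, where $\omega_B\in C_0^\infty(B)$ is a rescaled bump function with integral one. Let $S\supset B$ be convex with diameter at most $Nr$. Integration by parts and Sobolev's representation formula \cite[Chapter 4]{BS} give, in $S$ and for $k<m$,
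\begin{equation}\label{taylor}
\begin{aligned}
|D^kP_B(D^\alpha g)|&\le Nr^{-d-k-|\alpha|}\|g\|_{L_1(B)},\\
|D^k(\phi-P_B\phi)(x)|&\le N\int_S|x-y|^{m-k-d}|D^m\phi(y)|\,dy .
\end{aligned}
\end{equation}

\begin{lemma}\label{poin}
Let $X_0\in\bR\times\overline\Omega$, $r\le1$, and $1\le s\le s^*\le\infty$ with
\[
1/s-1/s^*\le\sigma:=1/(d+2m+1).
\]
Suppose that $U[u],F\in L_s(Q_{2r}(X_0))$ and $u_t=\bD F$ in the sense of distributions in $Q_{2r}(X_0)\cap\Omega_\infty$. Put $G=|D^mu|+\sum r^{m-|\alpha|}|F_\alpha|$. Then there is a polynomial $P(x)$ of degree less than $m$ such that, for $k<m$,
\begin{gather*}
\big(D^k(u-P)1_\Omega\big)_{s^*,Q_r(X_0)}\le Nr^{m-k}(G)_{s,Q_{2r}(X_0)},\\
\sup_{B_r(x_0)}|D^kP|\le N\min\Big\{r^{-k}(u)_{1,Q_{2r}(X_0)},\ \sum_{j<m}(D^ju)_{1,Q_{2r}(X_0)}\Big\}.
\end{gather*}
\end{lemma}
\begin{proof}
Take $X\in Q_r(X_0)\cap\Omega_\infty$ and the corresponding chain. Let $I_0$ be the time interval of $Q_{2r}(X_0)$ and let $I_j$, $j\ge1$, be that of $Q_{r_j}(X)$. Let $P_j$ be the average of $P_{B^j}u(\tau,\cdot)$ over $\tau\in I_j$. Then $P=P_0$ is independent of $X$ and satisfies the second inequality.

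We estimate $\partial_tP_{B^j}u=P_{B^j}\bD F$ by the first line of \eqref{taylor}, and the $L_1(S_j)$ norm of $(P_{B^j}-P_{B^{j+1}})u$ by the second. By the equivalence of norms on polynomials,
\[
|D^k(P_j-P_{j+1})(x)|\le Nr_j^{m-k}(G)_{1,I_j\times S_j}.
\]
At Lebesgue points $D^kP_j(x)\to D^ku(X)$. Hence
\[
r^{k-m}|D^k(u-P)(X)|\le N\sum_{j\ge0}2^{-j}\big(G1_{Q_{2r}(X_0)}\big)_{1,Q_{3r_j}(X)}.
\]
Young's convolution inequality finishes the proof, since $(d+2m)\sigma<1$.
\end{proof}

By covering, for concentric cylinders with $r<R\le1$ we obtain
\begin{equation}\label{sob}
\sum_{k<m}\|D^ku\|_{L_{s^*}(Q_r)}\le N(r,R)\big\|U[u]+|F|\big\|_{L_s(Q_R)},
\end{equation}
and the same holds with both cylinders replaced by $\bR^{d+1}$. For functions independent of $t$, the lemma gives
\begin{equation}\label{interp}
\|\phi\|_{W_2^m(\Omega)}\le N\|D^m\phi\|_{L_2(\Omega)}+N\|\phi\|_{L_2(\Omega)}.
\end{equation}

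Let $\cV(\Omega)$ be the Hilbert space of functions with $U[u],\Dh u\in L_2(\Omega_\infty)$. Let $\mathsf T$ be the operator with symbol $i\operatorname{sgn}\tau$, and set
\[
\cB(u,\phi)=\int_{\Omega_\infty}\big(\mathsf T\Dh u\cdot\Dh\phi+AD^mu\cdot D^m\phi+\lambda u\cdot\phi\big).
\]
The next lemma is Kaplan's argument \cite{Ka}.

\begin{lemma}\label{L2}
For $\lambda\ge1$ and $h,f\in L_2$, the conormal problem $\cP_\lambda u=\Dh h+\bD f$ in $\Omega_\infty$ has a unique solution with $U[u]\in L_2$. This \emph{$L_2$ solution} belongs to $\cV(\Omega)$, satisfies \eqref{estE} with $E=L_2$, and
\[
\cB(u,\phi)=\int h\cdot\Dh\phi+\langle\bD f,\phi\rangle\quad\text{for all }\phi\in\cV(\Omega).
\]
If $h=0$ and $f=0$ for $t<T$, then $u=0$ for $t<T$.
\end{lemma}
\begin{proof}
Magnify so that $\lambda=1$. Since $\mathsf T$ is a skew-adjoint isometry, \eqref{garding} and \eqref{interp} give, for a small fixed $\ep$,
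\begin{equation}\label{coer}
\|u\|_{\cV}^2\le N\cB(u,u+\ep\mathsf Tu).
\end{equation}
As $1+\ep\mathsf T$ is invertible on $\cV$, the Lax--Milgram theorem gives a solution and the estimate. When $h=0$, any solution with $U[u]\in L_2$ has $u_t\in L_2(\bR;W_2^m(\Omega)^*)$ by density. The energy identity then gives uniqueness and the last assertion.
\end{proof}

For models, scaling extends the lemma to all $\lambda>0$. The lemma also applies to the backward problem with the transposed form, which we call the adjoint problem. If $\phi$ is its $L_2$ solution with right-hand side $\bD g$, then
\begin{equation}\label{dual}
\langle\bD g,u\rangle=\cB(u,\phi)=\int h\cdot\Dh\phi+\langle\bD f,\phi\rangle .
\end{equation}
Thus an $L_p$ estimate for $L_2$ solutions is equivalent to the $L_{p'}$ estimate for the adjoint. Transposition together with time reversal maps $\bM_p(M)$ into $\bM_{p'}(NM)$ and preserves $\bM_*$.

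We say that $\cP_\lambda u=\bD f$ \emph{in a cylinder $Q$} if $U[u],f\in L_2(Q)$ and \eqref{weak} holds for $\phi\in C_0^\infty(Q)$. A \emph{null solution} is a solution of $\cP_0v=0$. For $\zeta\in C_0^\infty(Q)$, Leibniz's rule gives $\cP_\lambda(\zeta u)=\bD\tilde f$ in $\Omega_\infty$, where
\begin{equation}\label{leib}
|\tilde f-\zeta f|_\lambda\le N\Big(\lambda^{-1}|\zeta_t|+\sum_{k=1}^m\lambda^{-\frac k{2m}}|D^k\zeta|\Big)\big(|f|_\lambda+U_\lambda[u]\big).
\end{equation}
For $|\alpha|=m$, the difference $\tilde f_\alpha-\zeta f_\alpha$ involves only $D^ku$ with $k<m$.

\begin{lemma}\label{cacc}
(i) If $v$ is a null solution in $Q_R(X)$ and $r<R\le1$, then
\[
\|D^kv\|_{L_2(Q_r(X))}\le N(R-r)^{-k}\|v\|_{L_2(Q_R(X))},\qquad k\le m.
\]
(ii) If $\cP_1v=0$ in $Q_{3r}(X)$, then $\|U[v]\|_{L_2(Q_{2r}(X))}\le Ne^{-r/N}\|U[v]\|_{L_2(Q_{3r}(X))}$.
\end{lemma}
\begin{proof}
(i) For $i\ge1$ let $R_i=R-2^{1-i}(R-r)$, $\lambda_i=(C2^i/(R-r))^{2m}$, and $e_i=\|U_{\lambda_i}[v]\|_{L_2(Q_{R_i})}$, where $C\ge1$. Apply Lemma \ref{L2} and \eqref{leib} to $\cP_{\lambda_i}v=\lambda_iv$, with a cutoff between $Q_{R_i}$ and $Q_{R_{i+1}}$. This gives
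\[
e_i\le NC^{-1}e_{i+1}+N\lambda_i^{1/2}\|v\|_{L_2(Q_R)}.
\]
Choose $C$ with $NC^{-1}\le2^{-m-1}$ and iterate, noting that $e_i=O(2^{mi})$.

(ii) The same argument with $\lambda=1$ gives $\|U[v]\|_{L_2(Q_R)}\le\frac12\|U[v]\|_{L_2(Q_{R+C})}$ for a fixed large $C$ whenever $R+C\le3r$. Iterate.
\end{proof}

We shall use the following rescaling several times. Let $v$ be a null solution in $Q_{2r}(X)$, where $x\in\overline\Omega$ and $r\le1$. Take $P$ from Lemma \ref{poin} and let $1/s_0=1/2+\sigma$. Then $\tilde v(\tau,y)=r^{-m}(v-P)(t+r^{2m}\tau,x+ry)$ is a null solution for a magnified pair, and at corresponding points of $Q_r(X)$ and $Q_1$,
\begin{equation}\label{resc}
U[v]\le U[\tilde v]+N(U[v])_{1,Q_{2r}(X)},\qquad\|\tilde v\|_{L_2(Q_1)}\le N(D^mv)_{s_0,Q_{2r}(X)}.
\end{equation}
A statement about null solutions in $Q_1(X)$ is said to hold \emph{at all scales} if it holds for every magnification and every $X$ with $x$ in the closure of the magnified domain.

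\begin{lemma}\label{rh}
Let $q\in[2,\infty)$. Suppose that $\|U[v]\|_{L_q(Q_{1/2}(X))}\le N_0\|v\|_{L_2(Q_1(X))}$ at all scales; by Lemma \ref{cacc} this is always true for $q=2$. Then there are $q_1>q$ and $N$, depending on $q,N_0$, such that every null solution in any cylinder $Q_r(X)$ with $r\le1$ satisfies
\[
(U[v])_{q_1,Q_{r/2}(X)}\le N(U[v])_{1,Q_{3r/4}(X)}.
\]
\end{lemma}
\begin{proof}
Let $9Q\subset Q_r(X)$. If $Q$ has radius $\varrho$ and contains a point $Y\in\Omega_\infty$, apply \eqref{resc} at $Y$ with radius $4\varrho$. We get $(U[v])_{q,Q}\le N(U[v])_{s_0,9Q}$, which is trivial if $Q$ misses $\Omega_\infty$. Since $s_0<q$, Gehring's lemma in doubling metric spaces (\cite[Chapter 3]{BB}; see also \cite{GS}) raises the exponent on the left. The exponent on the right is lowered to $1$ by interpolation and the usual iteration over concentric cylinders.
\end{proof}

Let $\kappa=1/100$. We say that $(\Omega,A)$ has \emph{property $\mathsf D(q,N_0,\ep)$} if, at all scales, each null solution in $Q_1(X)$ satisfies $U[v]\le V+W$ in $Q_\kappa(X)$ for some $V,W\ge0$ with
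\[
\|V\|_{L_q(Q_\kappa(X))}\le N_0\|v\|_{L_2(Q_1(X))},\qquad\|W\|_{L_2(Q_\kappa(X))}\le\ep\|v\|_{L_2(Q_1(X))}.
\]
The following criterion adapts the real variable arguments of \cite{CP,Sh,AM}. Weights and the uncentered maximal operator $\cM$ on $\bR^{d+1}$ are defined with our cylinders.

\begin{proposition}\label{crit}
Let $1<s\le2\le q<\infty$, $\theta\in(0,1]$, and $s<p<q\theta$. Let $w$ be a bounded weight with $[w]_{A_{p/s}}\le N_0$ and $w(S)\le N_0(|S|/|Q|)^\theta w(Q)$ for $S\subset Q$. Suppose that $L_2$ solutions of $\cP_1u=\bD f$ with $f\in L_2\cap L_s$ satisfy $\|U[u]\|_{L_s}\le N_0\|f\|_{L_s}$. Then there are $\ep,N>0$, depending on $s,p,q,\theta,N_0$, such that property $\mathsf D(q,N_0,\ep)$ implies
\[
\|U[u]\|_{L_p(w)}\le N\|f\|_{L_p(w)}
\]
for these solutions.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $\Lambda=1000$, let $Q=Q_r(Y)$ be any cylinder, and let $\cP_1v=0$ in $\Lambda Q$. We claim that $U[v]\le V+W$ in $Q$, where
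\begin{equation}\label{dec}
(V)_{q,Q}+\ep^{-1}(W)_{2,Q}\le N(U[v])_{1,\Lambda Q}.
\end{equation}
Suppose first that $\Lambda r\le1$. Then $e^tv$ is a null solution, and $e^t$ is comparable to a constant in $\Lambda Q$. We may assume that $Q$ contains a point of $\Omega_\infty$. Apply \eqref{resc} at that point with radius $200r$, and then property $\mathsf D$. This gives \eqref{dec} with $N(U[v])_{2,500Q}$ on the right, and Lemma \ref{rh} gives the claim.

If $\Lambda r>1$, cover $Q$ by at most $Nr^{d+2m}$ cylinders of radius $1/(2\Lambda)$ centered in $Q$. The first case gives \eqref{dec} with $N\|U[v]\|_{L_1(Q_{r+1/2}(Y))}$ on the right, which suffices if $r\le1$. For $r>1$ we use H\"older's inequality, Lemma \ref{cacc}(ii), and Lemma \ref{rh} on unit cylinders:
\[
\|U[v]\|_{L_1(2Q)}\le N|Q|^{1/2}e^{-r/N}\|U[v]\|_{L_2(3Q)}\le N|Q|^{-1}\|U[v]\|_{L_1(4Q)}.
\]

\emph{Step 2.} Write $U=U[u]$. Let $\tilde u$ be the $L_2$ solution with data $f1_{\Lambda Q}$. Apply Step 1 to $u-\tilde u$ and add $U[\tilde u]$ to $W$. Then $U\le V+W$ in $Q$, with
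\begin{equation}\label{dec2}
(V)_{q,Q}\le N(U)_{s,\Lambda Q}+N(f)_{s,\Lambda Q},\quad(W)_{s,Q}\le N\ep(U)_{s,\Lambda Q}+N(f)_{s,\Lambda Q}.
\end{equation}

The set $O_\tau=\{\cM(U^s)>\tau^s\}$ is open and has finite measure. By Vitali's lemma it is covered by cylinders $Q^i$ meeting its complement, with the $\frac15Q^i$ disjoint and contained in $O_\tau$. For $L\ge5^{d+2m}$ we then have $\cM(U^s1_{2Q^i})>(L\tau)^s$ on $Q^i\cap O_{L\tau}$. Suppose that $Q^i$ is not contained in $Z_\tau=\{\cM(|f|^s)>(\ep\tau)^s\}$. Then \eqref{dec2} for $2Q^i$ and the weak type bounds for $\cM$ give $|Q^i\cap O_{L\tau}|\le N(L^{-q}+\ep^s)|Q^i|$. Since $w$ is doubling,
\[
w(O_{L\tau})\le N(L^{-q}+\ep^s)^\theta w(O_\tau)+w(Z_\tau).
\]
Choose $L$ and then $\ep$ so that $NL^p(L^{-q}+\ep^s)^\theta\le1/2$. Multiply by $\tau^{p-1}$ and integrate over $(0,\tau_0)$. The integral of $\tau^{p-1}w(O_\tau)$ is finite, because $w$ is bounded and $|O_\tau|=O(\tau^{-s})$, so it can be absorbed. Let $\tau_0\to\infty$ and use the boundedness of $\cM$ on $L_{p/s}(w)$.
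\end{proof}

\section{$L_p$ estimates for systems with special coefficients}
We begin in one dimension. The point of the next lemma is that only the top-order datum needs the higher integrability.

\begin{lemma}\label{oned}
Let $(J,a)$ be a $(p,M)$-regular one-dimensional model, $2\le s\le s^*\le p$, $1/s-1/s^*\le\sigma$, and $r<R\le1$. If $\cP_0u=\sum_{j\le m}D^jg_j$ in $Q_R(X)$, then
\[
\|U[u]\|_{L_{s^*}(Q_r(X))}\le N\big\|U[u]+|g|\big\|_{L_s(Q_R(X))}+N\|g_m\|_{L_{s^*}(Q_R(X))},
\]
where $N=N(p,M,r,R)$.
\end{lemma}
\begin{proof}
We may assume that the two norms on the right are at most one. Take $\zeta\in C_0^\infty(Q_{(r+R)/2}(X))$ equal to one in $Q_r(X)$. By \eqref{leib} and \eqref{sob}, $\cP_1(\zeta u)=\bD f$ with $\|f\|_{L_s}+\|f_m\|_{L_{s^*}}\le N$.

Let $\psi$ be bounded and compactly supported with $\|\psi\|_{L_{(s^*)'}}\le1$, and let $\phi$ solve the adjoint problem with right-hand side $\bD\psi$. Interpolation between $2$ and $p$ and duality give $\|U[\phi]\|_{L_{(s^*)'}}\le N$. The global form of \eqref{sob} then gives $\|D^j\phi\|_{L_{s'}}\le N$ for $j<m$. By \eqref{dual}, $|\langle\bD\psi,\zeta u\rangle|=|\langle\bD f,\phi\rangle|\le N$, and the lemma follows.
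\end{proof}

\begin{proposition}\label{reduction}
Let $p\in[2,\infty)$ and $(H,\bar A)\in\bM_p(M)$. There are $q>p$ and $N$, depending on $p,M$, such that each null solution of the model in $Q_r(X)$, $r\le1$, satisfies
\[
(U[v])_{q,Q_{r/2}(X)}\le N(U[v])_{1,Q_{3r/4}(X)}.
\]
\end{proposition}
\begin{proof}
Use the coordinates of the model. By Lemma \ref{rh} it suffices to prove $\|U[v]\|_{L_p(Q_{1/2}(X))}\le N$ when $r=1$, $x\in\overline H$, and $\|v\|_{L_2(Q_1(X))}\le1$.

Tangential difference quotients of null solutions are null solutions. By Lemma \ref{cacc}, every $D_{x'}^\gamma v$ is therefore a null solution in smaller cylinders, with $U[D_{x'}^\gamma v]$ bounded in $L_2$. Let $Q'_\varrho$ be the cylinders in the variables $(t,x_d)$ centered at the projection of $X$. For $s\in[2,p]$ consider the statement
\begin{equation}\label{induct}
\sup_{|y'-x'|\le1/2}\ \sum_{k\le m}\|D_d^kD_{x'}^\gamma v(\cdot,y',\cdot)\|_{L_s(Q'_\varrho)}\le N(\gamma,\varrho)\quad\text{for all }\gamma\text{ and }\varrho<2/3.
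\end{equation}
It holds for $s=2$ by the Sobolev embedding in $y'$, and the slices depend smoothly on $y'$ in this norm.

Test the equation with $\chi(y')\phi(t,y_d)$ and move all derivatives off $\chi$. Since $\bar A$ is independent of $y'$, each slice $u=D_{x'}^\gamma v(\cdot,y',\cdot)$ solves the conormal problem for $(J,a)$ with $\lambda=0$ and data
\[
g_j=(-1)^{m+1}\sum_{\substack{|\alpha|=|\beta|=m,\ \alpha_d=j\\(\alpha,\beta)\ne(\ha,\ha)}}\bar A^{\alpha\beta}D_{x'}^{\alpha'+\gamma}D^\beta v,\qquad\alpha=(\alpha',\alpha_d).
\]
Each $g_j$ contains at most $m$ derivatives in $y_d$, and $g_m$ contains at most $m-1$.

Assume \eqref{induct} for $s$, and let $s\le s^*\le p$ with $1/s-1/s^*\le\sigma$. Then all $g_j$ are bounded in $L_s$. By \eqref{sob} in one dimension, the terms of \eqref{induct} with $k<m$ are bounded in $L_{s^*}$, for every $\gamma$. Hence $g_m$ is bounded in $L_{s^*}$, and Lemma \ref{oned} gives \eqref{induct} for $s^*$. After finitely many steps we reach $s=p$, and we integrate in $y'$.
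\end{proof}

\begin{lemma}\label{product}
Let $(J,a)$ be the normal part of a model in $\bM_*$ and let $x\in\overline J$. Every null solution in $Q_1(X)$ satisfies $\|U[v]\|_{L_\infty(Q_{1/2}(X))}\le N\|v\|_{L_2(Q_1(X))}$.
\end{lemma}
\begin{proof}
All cylinders are centered at $X$, and we may take $X=(0,x)$. Since $|a^{-1}|\le1/\delta$, we have $|b^{-1}|,|c^{-1}|\le K/\delta$.

Suppose first that $b$ is smooth and that $v$ is a null solution in $Q_{2/3}$ which is smooth in $t$ with values in $W_2^m$. Put $z=b^{-1}v_t$. Multiplying the test function by the transpose of $b^{-1}$, we find that for each $t$ and each $\psi\in C_0^\infty(B_{2/3}(x))$,
\begin{equation}\label{zeq}
\int_J(z\cdot\psi+cD^mv\cdot D^m\psi)=0 .
\end{equation}
Differentiate in $t$. Since $cD^mv_t=cbD^mz=aD^mz$, the function $z$ is again a null solution. Take $\psi=\zeta z$ in \eqref{zeq}, with a cutoff $\zeta$ between $Q_r$ and $Q_{(r+R)/2}$, and apply Lemma \ref{cacc} to $z$. For $r<R<2/3$ we get
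\[
\|z\|_{L_2(Q_r)}^2\le N(R-r)^{-m}\|D^mv\|_{L_2(Q_R)}\|z\|_{L_2(Q_R)}.
\]
Young's inequality, iteration, and Lemma \ref{cacc} yield $\|z\|_{L_2(Q_r)}\le N(r,R)\|v\|_{L_2(Q_R)}$. No derivative of $b$ enters this constant. The same argument applied to $z$ bounds $z_t$ in $L_2$, and Lemma \ref{cacc} bounds $D^kv_t=bD^kz$ in $L_2$ for $k\le m$. Consequently $z$ and $U[v]$ are bounded in $L_\infty^tL_2^x(Q_{1/2})$ by $N\|v\|_{L_2(Q_{2/3})}$. By \eqref{zeq}, $D^m(cD^mv)=(-1)^{m+1}z$. The Sobolev embedding on an interval now bounds $cD^mv$, and hence $U[v]$, in $L_\infty(Q_{1/2})$.

In general, take $\zeta\in C_0^\infty(Q_1)$ equal to one in $Q_{3/4}$. Then $\cP_1(\zeta e^{-t}v)=\bD g$ with $g=0$ in $Q_{3/4}$. Mollify $b$ and $g$ in $t$, which preserves the bounds, the coercivity, and the commutation. The corresponding $L_2$ solutions $u_\ep$ are smooth in $t$, by difference quotients. By Lemma \ref{L2} and dominated convergence, $U[u_\ep-\zeta e^{-t}v]\to0$ in $L_2$. Apply the first part to $e^tu_\ep$ and let $\ep\to0$.
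\end{proof}

\section{Estimates near a Reifenberg flat boundary}
The following embedding involves neither coefficients nor a boundary condition. Its last step is a chain argument of the kind used in \cite{IN}.

\begin{lemma}\label{half}
Let $p\in(1,\infty)$ and $w=w_1(x)w_2(t)$ with $[w_1]_{A_p},[w_2]_{A_p}\le K_1$. Let $u\in\cV(\Omega)$ and $h,F\in L_2$ satisfy $u_t=\Dh h+\bD F$ in the sense of distributions in $\Omega_\infty$. Then
\[
\|\Dh u\|_{L_p(w)}\le N(p,K_1)\big\||h|+|F|+U[u]\big\|_{L_p(w)}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We use the two-parameter Mikhlin theorem: a multiplier with $|\partial_\tau^jD_\xi^\beta\mathfrak m|\le N_{j\beta}|\tau|^{-j}|\xi|^{-|\beta|}$ for all $j,\beta$ is bounded on $L_p(w)$; see \cite{FS,NRS}. (It follows from the weighted Littlewood--Paley theorem in $t$ and the $\ell_2$-valued weighted Mikhlin theorem in $x$, by expanding the dyadic pieces in $\tau$ in Fourier series.) The multipliers
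\[
\frac{|\tau|}{i\tau+|\xi|^{2m}+\lambda},\qquad\frac{|\tau|^{1/2}\xi^\alpha\lambda^{\frac12-\frac{|\alpha|}{2m}}}{i\tau+|\xi|^{2m}+\lambda}\quad(|\alpha|\le m)
\]
satisfy these bounds uniformly in $\lambda>0$. When $\Omega=\bR^d$, we add $(-\Delta)^mu+\lambda u$ to both sides of the equation and obtain
\begin{equation}\label{whole}
\|\Dh u\|_{L_p(w)}\le N\big\||h|+|F|_\lambda+U_\lambda[u]\big\|_{L_p(w)}.
\end{equation}

\emph{Step 2.} Let $\|\cdot\|$ be the norm of $L_p(\bR,w_2)$. Put $g=\Dh u$ and
\[
G(x)=\big\|(|h|+|F|+U[u])(\cdot,x)\big\|,\qquad\{\psi\}_S=\Big(\frac1{w_1(S)}\int_S|\psi|^pw_1\Big)^{1/p}.
\]
Fix $x\in\Omega$, take the chain with $x_0=x$ and $r=1$, and let $\Pi_i=P_{B^i}g$. We claim that
\begin{equation}\label{local}
\{\|g-\Pi_i\|\}_{S_j}\le N\{G\}_{S_j^*}\quad(i=j,j+1),\qquad\{\|g\|\}_{S_0}\le N\{G\}_{S_0^*}.
\end{equation}
Let $P=P_{B^i}$, and let $\zeta(x)$ be a cutoff between $S_j$ and $S_j^*$. Then $v=\zeta(u-Pu)$ satisfies, in $\bR^{d+1}$,
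\[
v_t=\Dh\big(\zeta(h-Ph)\big)+\zeta\bD F-\zeta P\bD F.
\]
Write the last two terms in divergence form and apply \eqref{whole} with $\lambda=r_j^{-2m}$. By \eqref{taylor}, the resulting integrand on the right is dominated by the spatial maximal function of $(|h|+|F|+U[u])1_{S_j^*}$. This proves the first inequality. For the second, take $v=\zeta u$ and $\lambda=1$.

\emph{Step 3.} By \eqref{local}, the $A_p$ condition, and the equivalence of norms on polynomials, $\|\Pi_{j+1}-\Pi_j\|\le N\{G\}_{S_j^*}$ on $B_{3r_j}(x)$ and $\|\Pi_0\|\le N\{G\}_{S_0^*}$ on $B_3(x)$. Put $\bar\ell=\min\{\ell,1\}$ and $B(x)=B_{\bar\ell(x)/32}(x)$. Let $k$ be the first index with $r_k\le2\ell(x)$. Then $z_k=x$ and $\bar\ell(x)\le r_k\le2\bar\ell(x)$, so
\[
\beta(x):=\{\|g\|\}_{B(x)}\le N\sum_{j=0}^k\{G\}_{S_j^*}.
\]
For $y\in\Omega$ let $\Gamma(y)=\{y'\in\Omega:|y-y'|\le100\min(\bar\ell(y),\bar\ell(y'))\}$ and
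\[
\tilde G(y)^p=\frac1{w_1(B(y))}\int_{\Gamma(y)}G^pw_1 .
\]
On $\Gamma(y)$ the function $\bar\ell$ is comparable to $\bar\ell(y)$. Fubini's theorem and doubling give
\[
\|\tilde G\|_{L_p(w_1)}\le N\|G\|_{L_p(w_1)},\qquad\|g\|_{L_p(w)}\le N\|\beta\|_{L_p(w_1)}.
\]
For $j\le k$, \eqref{chain} gives $r_j/16\le\bar\ell\le4r_j$ on $S_j^*$. Thus these sets have bounded overlap, and $S_j^*\subset\Gamma(y)$ for $y\in S_j^*$, whence $\{G\}_{S_j^*}\le N\tilde G(y)$. Averaging over $y\in S_j^*$ and summing, we get
\[
\beta(x)\le N\int_{\{y\in\Omega:\,|x-y|\le48\bar\ell(y)\}}\bar\ell(y)^{-d}\tilde G(y)\,dy .
\]
Therefore $\int\beta\psi\le N\int\tilde G\,\cM_x\psi$ for $\psi\ge0$, where $\cM_x$ is the maximal operator on $\bR^d$. Since $\cM_x$ is bounded on $L_{p'}(w_1^{1-p'})$, we conclude that $\|\beta\|_{L_p(w_1)}\le N\|\tilde G\|_{L_p(w_1)}$.
\end{proof}

\begin{lemma}\label{approx}
Let $R\in[1/100,1/8]$ and $\rho\le1$, and let all balls and cylinders be centered at $X_0$. Let $v$ be a null solution in $Q_{8R}$. Suppose that a model $(H,\bar A)$ satisfies $H\cap B_{4R}\subset\Omega$ and
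\[
|\Sigma|\le\rho,\quad\text{where }\Sigma=(\Omega\setminus H)\cap B_{4R},\qquad\int_{Q_{4R}}|A-\bar A|1_H\le\rho .
\]
Then the model has a null solution $\bar v$ in $Q_{2R}$ such that
\[
\sum_{k\le m}\|D^kv-1_HD^k\bar v\|_{L_2(Q_{2R})}\le N\rho^\vartheta\|v\|_{L_2(Q_{8R})},
\]
where $\vartheta\in(0,1/2)$ and $N$ depend only on $d,m,n,\delta,K$.
\end{lemma}
\begin{proof}
Let $t_0=0$ and $\|v\|_{L_2(Q_{8R})}=1$. By Lemmas \ref{cacc} and \ref{rh}, $\|U[v]\|_{L_{p_1}(Q_{4R})}\le N$ for some $p_1>2$. Put $\vartheta=1/2-1/p_1$. Take $\zeta\in C_0^\infty(Q_{4R})$ equal to one in $Q_{2R}$ and let $z=\zeta e^{-t}v$. Then $\cP_1z=\bD g$, where $g$ vanishes in $Q_{2R}$ and outside $Q_{4R}$. By Lemmas \ref{L2} and \ref{half}, $z\in\cV(\Omega)$ and
\[
\big\||g|+U[z]+|\Dh z|\big\|_{L_{p_1}}\le N .
\]
For $|t|\ge2$ we have $|\Dh z(t,x)|\le N|t|^{-3/2}\|z(\cdot,x)\|_{L_2(\bR)}$. Hence H\"older's inequality gives
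\begin{equation}\label{small}
\big\||g|+U[z]+|\Dh z|\big\|_{L_2(\bR\times\Sigma)}+\|(A-\bar A)D^mz\|_{L_2(\bR\times H)}\le N\rho^\vartheta .
\end{equation}

The restriction of $z$ belongs to $\cV(H)$. Let $\bar z$ be the $L_2$ solution of the model with $\lambda=1$ and data $g1_H$, and let $\bar\cB$ be the form of the model. Extend a given $\phi\in\cV(H)$ boundedly to $\cV(\bR^d)$ by higher-order reflection in $y_d$, and use the extension as a test function for $z$. We obtain
\begin{multline*}
\bar\cB(z-\bar z,\phi)=\int_{\bR\times H}(\bar A-A)D^mz\cdot D^m\phi+\int_{\bR\times\Sigma}\sum(-1)^{|\alpha|}g_\alpha\cdot D^\alpha\phi\\
-\int_{\bR\times\Sigma}\big(\mathsf T\Dh z\cdot\Dh\phi+AD^mz\cdot D^m\phi+z\cdot\phi\big).
\end{multline*}
By \eqref{small}, this is at most $N\rho^\vartheta\|\phi\|_{\cV(H)}$. By \eqref{coer}, $\|z-\bar z\|_{\cV(H)}\le N\rho^\vartheta$. Together with \eqref{small}, this proves the lemma with $\bar v=e^t\bar z$.
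\end{proof}

\begin{proposition}\label{propD}
Let $p\in[2,\infty)$. Under Assumption \ref{assum} $(\rho,\bM_p(M))$, the pair $(\Omega,A)$ has property $\mathsf D(q,N_0,N\rho^\vartheta)$, where $q>p$ and $N_0$ depend on $p,M$.
\end{proposition}
\begin{proof}
The assumption is preserved by magnification. Let $v$ be a null solution in $Q_1(X)$ with $x\in\overline\Omega$. If $\ell(x)\ge4\kappa$, put $X_0=X$ and $R=\kappa$. Otherwise put $X_0=(t,x_0)$, with $x_0$ a nearest boundary point, and $R=5\kappa$. In both cases $Q_\kappa(X)\subset Q_R(X_0)$ and $Q_{8R}(X_0)\subset Q_1(X)$. Apply Lemma \ref{approx} with the model given for $Q_{4R}(X_0)$. Take $V=1_HU[\bar v]$ and $W=\sum_k|D^kv-1_HD^k\bar v|$, and estimate $V$ by Proposition \ref{reduction} in $Q_{2R}(X_0)$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{iff}, and \ref{weighted}}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Suppose that $T=\infty$, that there are no lower-order terms, and that $\lambda^{1/2m}R_0\ge R_*$. After scaling, $\lambda=1$ and the pair is normalized. We claim that for small $\rho$ the $L_2$ solutions satisfy
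\begin{equation}\label{apriori}
\|U[u]\|_{L_p}\le N\|f\|_{L_p},\qquad f\in L_2\cap L_p.
\end{equation}
For $p=2$ this is Lemma \ref{L2}. For $p>2$ it follows from Propositions \ref{propD} and \ref{crit}, with $s=2$, $w=1$, and $\theta=1$. For $p<2$, apply that case to the adjoint and use \eqref{dual}. By density we obtain a solution satisfying \eqref{apriori} for every $f\in L_p$. It vanishes for $t<T'$ if $f$ does.

\emph{Step 2.} Let $U[u]\in L_p$ and $\cP_1u=0$. For $g\in C_0^\infty$, let $\phi$ be the $L_2$ solution of the adjoint problem with right-hand side $\bD g$. By \eqref{apriori} and duality, $U[\phi]\in L_{p'}$. Mollify $u$ and $\phi$ in $t$ with the same even kernel. By density, each mollified function is an admissible test function for the other equation. Upon subtraction the time derivative terms cancel, and in the limit $\langle\bD g,u\rangle=0$. Hence $u=0$.

\emph{Step 3.} For $T<\infty$, existence and the estimate follow by extending $f$ by zero. If $u$ solves the homogeneous problem in $\Omega_T$ and $T'<T$, take $\eta(t)$ equal to one for $t\le T'$ and zero near $T$ and beyond. Then $\cP_1(\eta u)=\eta'u$ in $\Omega_\infty$, so $u=0$ for $t<T'$ by Steps 1 and 2.

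Finally, return to the original scale and move the lower-order terms to the right-hand side. For $\lambda\ge1$ they give data with $|\tilde f|_\lambda\le N\lambda^{-1/2m}U_\lambda[u]$. For large $\lambda$, the contraction principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
(i) A model in $\bM_p(M)$ satisfies Assumption \ref{assum} $(\rho,\bM_p(M))$ with $\Omega=H$ and any $\rho$ and $R_0$. It is thus $p$-regular by Step 1 above.

Conversely, let $(H,\bar A)$ be $(p,M)$-regular and $d\ge2$. Fix $\lambda>0$, and let $u(t,y_d)$ be the one-dimensional $L_2$ solution with data $g_j\in L_2\cap L_p$. Take $0\ne\chi\in C_0^\infty(\bR^{d-1})$ and put $\chi_\ep=\chi(\ep y')$. Let $u^\ep$ be the $L_2$ solution in $\bR\times H$ with right-hand side $\sum D_d^j(\chi_\ep g_j)$.

Insert $\chi_\ep u$ in the weak formulation. In each term with $(\alpha,\beta)\ne(\ha,\ha)$ a tangential derivative falls on $\chi_\ep$, after one integration by parts if $\beta=\ha$. Lemma \ref{L2} therefore gives
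\[
\|U_\lambda[u^\ep-\chi_\ep u]\|_{L_2}=O\big(\ep^{1-(d-1)/2}\big).
\]
Hence $(D_d^ku^\ep)(t,y'/\ep,y_d)\to\chi(y')D^ku(t,y_d)$ in $L_2$ for $k\le m$. Make the same substitution in the $L_p$ estimate for $u^\ep$ and use Fatou's lemma along a subsequence. This gives $\|U_\lambda[u]\|_{L_p}\le M\||g|_\lambda\|_{L_p}$.

(ii) By Lemma \ref{product}, the normal part has property $\mathsf D(q,N,\ep)$ for all $q$ and $\ep$. Proposition \ref{crit} and scaling give the assertion for $p>2$. The remaining cases follow from Lemma \ref{L2} and duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
The $A_p$ constants are invariant under dilations. By Step 3 of the proof of Theorem \ref{main}, it suffices to treat a normalized pair with $\lambda=1$ and $T=\infty$. Let $h$ and $f$ be bounded with compact support, and let $u$ be the $L_2$ solution.

First let $h=0$, and let $w$ be a weight on $\bR^{d+1}$ with $[w]_{A_p}\le K_2$. By the self-improvement of $A_p$, the weights $\min\{w,j\}$, $j\ge1$, satisfy the hypotheses of Proposition \ref{crit} with $s,\theta,N_0$ depending only on $p,K_2$. By Theorem \ref{iff}(ii), for small $\rho$ we may use \eqref{apriori} with exponent $s$ and Proposition \ref{propD} with exponent $\max\{2,p/\theta\}$. Letting $j\to\infty$ in Proposition \ref{crit}, we get
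\[
\|U[u]\|_{L_p(w)}\le N\|f\|_{L_p(w)}.
\]
In the same way, the adjoint problem satisfies this estimate in $L_{p'}(w^{1-p'})$.

Now let $w=w_1(x)\tilde w(t)$ with $[\tilde w]_{A_p}\le K_1$. By Lemma \ref{half} with time reversed, the half derivative of an adjoint solution is also bounded in $L_{p'}(w^{1-p'})$ by its data. For general $h$, \eqref{dual} then bounds $U[u]$, and another application of Lemma \ref{half} gives
\[
\big\||\Dh u|+U[u]\big\|_{L_p(w)}\le N\big\||h|+|f|\big\|_{L_p(w)}.
\]
We use Rubio de Francia's extrapolation theorem in the form of \cite[Theorem 2.5]{DK18}. It provides $K_1=K_1(p,q,K_0)$ such that an inequality between two functions in $L_p(\bR,\tilde w)$, valid uniformly for $[\tilde w]_{A_p}\le K_1$, implies the same inequality in $L_q(\bR,w_2)$ up to a constant. Applied to the spatial $L_p(w_1)$ norms, it gives \eqref{estE}. Existence for all data in $E$ follows by density.

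For uniqueness, let $\cP_1u=0$ and $U[u]\in E$. Choose $s>1$, depending on $p,q,K_0$, with $w_1\in A_{p/s}$ and $w_2\in A_{q/s}$. By H\"older's inequality, $(U[u])_{s,Q_R(0)}$ is bounded for $R\ge1$. Thus $\zeta U[u]\in L_s$ for $\zeta=\exp(-\ep\sqrt{1+t^2+|x|^2})$. Formula \eqref{leib} applies to this $\zeta$, since the equation holds globally. Decreasing $\rho$ if necessary, Steps 1 and 2 of the proof of Theorem \ref{main} with exponent $s$ give $\|\zeta U[u]\|_{L_s}\le N\ep\|\zeta U[u]\|_{L_s}$. For small $\ep$ this forces $u=0$.
\end{proof}

\section{Proof of Theorem \ref{schauder}}
We first make some reductions. Extend the H\"older coefficients to be independent of $t$ for $t\le0$ and for $t\ge T$, and the other coefficients by zero. Extend $f$ evenly across $t=T$. Blowing up \eqref{garding} shows that $A(X_0)$ defines a constant model on $\bR^d$ if $x_0\in\Omega$, and on the tangent half space and its translates if $x_0\in\partial\Omega$. Thus Assumption \ref{assum} $(\rho,\bM_*)$ holds for any $\rho$ after decreasing $R_0$.

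Fix $p\ge1/\sigma$ with $(d+2m)/p\le1-\mu$, and replace $u,f$ by $e^{-\lambda t}u,e^{-\lambda t}f$ with $\lambda$ large. Theorems \ref{main} and \ref{iff} give uniqueness in $L_2$ and a solution, vanishing for $t<0$, with $\|U[u]\|_{L_p(\Omega_\infty)}\le NG_0$. After a fixed dilation the pair is normalized. Lemma \ref{poin} with $s=p$ and $s^*=\infty$ shows that $D^ku$, $k<m$, is bounded and has oscillation at most $NG_0r^\mu$ on cylinders of radius $r$. We may therefore move $\lambda u$ and the lower-order terms to the right. After dividing by $NG_0$, we have $\cP_0u=\bD f$ in $\Omega_\infty$ and
\begin{equation}\label{data}
\|U[u]\|_{L_p}+\sum_{|\alpha|<m}\|f_\alpha\|_{L_p}+\sum_{|\alpha|=m}\|f_\alpha\|^*_\mu+\langle f_\nu\rangle_{\frac\mu{2m}}\le1 .
\end{equation}

We use Campanato's method \cite{Gia}, with approximation by polynomials at a point as in \cite{Ca}. Fix $X_0$. If $x_0\in\Omega$, let $\bP$ be the set of polynomials $P(x)$ of degree at most $m$. If $x_0\in\partial\Omega$, choose coordinates with $x_0=0$ and $\nu(x_0)=e_d$, and require in addition that
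\begin{equation}\label{constraint}
\sum_{|\beta|=m}A^{\ha\beta}(X_0)D^\beta P=(-1)^mf_\ha(X_0).
\end{equation}
In these coordinates $f_\ha(\cdot,x_0)=f_\nu(\cdot,x_0)$. Let $P_r\in\bP$ attain
\[
\Phi(r)=\min_{P\in\bP}\big(D^m(u-P)1_\Omega\big)_{2,Q_r(X_0)}.
\]

\begin{lemma}\label{step}
There are $\tau,r_0\in(0,1)$ and $N$, independent of $X_0$, such that
\[
\Phi(\tau r)\le\tfrac12\tau^\mu\Phi(r)+N(1+|D^mP_r|)r^\mu
\]
whenever $r\le r_0$ and either $x_0\in\partial\Omega$ or $r\le\ell(x_0)$.
\end{lemma}
\begin{proof}
Let $x_0\in\partial\Omega$, $P=P_r$, and $L=1+|D^mP|$. In $B_r$ we have $\Omega=\{x_d>\varphi(x')\}$, with $\varphi(0)=0$ and $|D\varphi|\le Nr^\mu$. The top-order data of $u-P$ are
\[
f_\alpha^P=f_\alpha-(-1)^m\sum_{|\beta|=m}A^{\alpha\beta}D^\beta P.
\]
In $Q_r(X_0)$ they differ from $f_\alpha^P(t,0)$ by at most $NLr^\mu$. By \eqref{data} and \eqref{constraint}, also $|f_\ha^P(t,0)|\le NLr^\mu$ there. For $\alpha\ne\ha$, choose $i<d$ with $\alpha_i\ge1$ and use the identity
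\[
\int_\Omega D_i\psi\,dx=-\int_\Omega D_i\varphi\,D_d\psi\,dx,\qquad\psi\in C_0^\infty(B_r),
\]
with $\psi=D^{\alpha-e_i}\phi$. In the weak formulation, it replaces $f_\alpha^P(t,0)$ by a top-order datum of size $NLr^\mu$. Hence $\cP_0(u-P)=\bD\tilde f$ in $Q_r(X_0)$, where, by the choice of $p$,
\[
(|\tilde f|_\lambda)_{2,Q_r(X_0)}\le NLr^\mu,\qquad\lambda=r^{-2m}.
\]
Apply Lemma \ref{L2} to the data $e^{-\lambda(t-t_0)}\tilde f1_{Q_r(X_0)}$ and multiply the solution by $e^{\lambda(t-t_0)}$. This gives $u-P=v+\tilde u$, where $v$ is a null solution in $Q_r(X_0)$ and
\[
(D^m\tilde u)_{2,Q_r(X_0)}\le NLr^\mu,\qquad\mathcal E:=(D^mv)_{2,Q_r(X_0)}\le\Phi(r)+NLr^\mu .
\]

Rescale $v$ as in \eqref{resc} with radius $r/2$. Apply Lemma \ref{approx} with $R=1/8$, $\rho=Nr^\mu$, and the model which in the original variables is $H=\{x_d>Nr^{1+\mu}\}$, $\bar A=A(X_0)$. Scaling back, we get a null solution $\bar v$ of this model with
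\[
(D^mv-1_HD^m\bar v)_{2,Q_{r/8}(X_0)}\le Nr^{\mu\vartheta}\mathcal E .
\]
Null solutions of a constant model are smooth up to $\partial H$. Indeed, derivatives in $x'$ and $t$ are estimated as in Proposition \ref{reduction} and Lemma \ref{product}, and the equation can be solved for $D_d^{2m}\bar v$. Thus, in $Q_{r/16}(X_0)\cap(\bR\times\overline H)$, the function $D^m\bar v$ is bounded by $N\mathcal E$ and has parabolic Lipschitz constant at most $N\mathcal E/r$. Testing with $\operatorname{dist}(x,\partial H)^{m-1}\psi$ gives $\sum_\beta\bar A^{\ha\beta}D^\beta\bar v=0$ on $\partial H$.

Let $\bar x$ be the point of $\overline H$ nearest to $x_0$, and let $\bar P$ be a polynomial with $D^m\bar P=D^m\bar v(t_0,\bar x)$. Then $P+\bar P\in\bP$. Since $|(\Omega\setminus H)\cap B_r|\le Nr^{d+\mu}$, for $\tau\le1/16$ we obtain
\[
\Phi(\tau r)\le\big(N\tau+N(\tau)r^{\mu\vartheta}\big)\mathcal E+N(\tau)Lr^\mu .
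\]
Choose $\tau$ with $N\tau\le\tau^\mu/4$, and then $r_0$ with $N(\tau)r_0^{\mu\vartheta}\le\tau^\mu/4$.

In the interior case all the functions $f_\alpha^P(t,x_0)$ drop out of the weak formulation, and the same proof applies with $H=\bR^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Let $r$ be admissible in Lemma \ref{step}. Put $\varrho_j=\tau^jr$, $\xi_j=\varrho_j^{-\mu}\Phi(\varrho_j)$, and $\eta_j=1+|D^mP_{\varrho_j}|$. By Lemma \ref{geom}(i), $|D^m(P_{\varrho_{j+1}}-P_{\varrho_j})|\le N\Phi(\varrho_j)$. Hence
\[
\xi_{j+1}\le\tfrac12\xi_j+N_1\eta_j,\qquad\eta_{j+1}\le\eta_j+N_1\varrho_j^\mu\xi_j .
\]
The numbers $\gamma_j=\max\{\xi_j,2N_1\eta_j\}$ satisfy $\gamma_{j+1}\le(1+2N_1^2\varrho_j^\mu)\gamma_j$, so $\gamma_j\le N\gamma_0$.

If $x_0\in\partial\Omega$, start at $r=r_0$. Then $\gamma_0\le N$ by \eqref{data} and the invertibility of $A^{\ha\ha}(X_0)$, and we get
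\begin{equation}\label{camp}
\Phi(r)\le Nr^\mu,\qquad|D^mP_r|\le N
\end{equation}
for $r\le r_0$. If $\ell(x_0)\ge r_0/2$, start at $r_0/2$. If $0<\ell(x_0)<r_0/2$, the estimate at a nearest boundary point gives \eqref{camp} for $\ell(x_0)\le r\le r_0/2$, and we start at $r=\ell(x_0)$. Thus \eqref{camp} holds for all $X_0\in\bR\times\overline\Omega$ and $r\le r_0/2$. By Campanato's theorem, $D^mu$ is bounded in $C^{\frac\mu{2m},\mu}(\Omega_\infty)$.

It remains to estimate $D^ku$, $k<m$, in time. Let $P$ be a polynomial with $D^mP=D^mu(X_0)$. Inside $\Omega_\infty$ we have $(u-P)_t=\bD F$, where $F_\alpha=f_\alpha$ for $|\alpha|<m$. For $|\alpha|=m$ we take for $F_\alpha$ the function $f_\alpha-(-1)^m\sum_{|\beta|=m}A^{\alpha\beta}D^\beta u$ minus its value at $(t,x_0)$, so that $|F_\alpha|\le Nr^\mu$ in $Q_{2r}(X_0)$. By Lemma \ref{poin} with $s=p$ and $s^*=\infty$, in $Q_r(X_0)\cap\Omega_\infty$ the function $D^ku$ differs from a function independent of $t$ by at most $Nr^{m-k+\mu}$. This gives the remaining seminorms.
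\end{proof}

\end{document}
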